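# A unitarity limit for the dipole picture without a model for the dipole cross section

Claude

*Autonomous unpublished manuscript*

**Abstract**

At small $x$ the dipole amplitude is a correlator of two unitary Wilson lines. We show that this fact alone bounds the structure functions in terms of the impact parameter profile of small dipole scattering. The bound improves on the generalized Gribov limit of McDermott, Frankfurt, Guzey and Strikman. It needs no ansatz for large dipoles, no assumption of blackness and no adjustable mass cutoff, and it is optimal for large targets. We also find that the familiar ceiling $8\pi B$ on the dipole cross section is multiplied by an effective anomalous dimension, which is less than one. For all quark masses we prove the optimal inequality $F_L/F_2\le(6-4G)/(1+10G)=0.22994\ldots$, where $G$ is Catalan's constant. The bound known from positivity of the cross section is $0.27139$. For a profile with an exponential tail we bound $F_2$ by $\ln^3(1/x)$ with an explicit coefficient. All results refer to the lowest order photon wavefunction.

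## 1 Introduction

Seen from the target, a virtual photon at small $x$ turns into a quark-antiquark pair long before it arrives. The transverse size $b$ of the pair is frozen during the collision, so the structure functions are averages of a dipole cross section (DCS). For small pairs, to leading logarithmic accuracy,
$$\hat\sigma(b)\simeq\frac{\pi^2}{3}\,b^2\,\alpha_s\,xg(x,\lambda/b^2). \tag{1}$$
For large pairs perturbation theory gives no information.

McDermott, Frankfurt, Guzey and Strikman [1] joined eq.(1), with $\lambda=10$, to the pion-proton cross section. They compared eq.(1) with that cross section and with the ceiling $8\pi B$, where $B$ is the $t$-slope of two-gluon exchange. They concluded that unitarity corrections are needed in or near the HERA region. They also generalized the black body limit of Gribov [2],
$$F_T=\frac{R_{ee}Q^2}{12\pi^3}\,2\pi r_N^2\Big(\ln\frac{\delta s}{Q^2}-1\Big),\qquad F_L=\frac{R_{ee}Q^2}{12\pi^3}\,2\pi r_N^2 . \tag{2}$$
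Here $r_N$ is the target radius, $R_{ee}=3\sum_qe_q^2$, and $\delta s\gg Q^2$ is the largest squared mass that is absorbed. Their formula has a black term, a subtraction for small dipoles and a peripheral term. Blackness is a hypothesis, the subtraction and $\delta$ depend on the ansatz, and the peripheral term is not computed.

Other studies of this limit [3–6] also impose blackness. They locate its onset in impact parameter and argue that $F_2\propto\ln^3(1/x)$ at very high energy. Ewerz, Nachtmann and von Manteuffel [7] avoided any model by using only $\hat\sigma\ge0$, which gives $F_L/F_2\le0.27139$ but cannot limit the size of $F_2$. Positivity in momentum space has been used to test models of the DCS [8] and to constrain fits [9].

Our aim is to derive the unitarity limit itself. We assume only the standard eikonal description [10], in which each quark is rotated in colour by a unitary matrix. We obtain:

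* an upper bound on $F_T$ and $F_L$ that covers central and peripheral collisions, eq.(16);
* a lower ceiling on the DCS, eq.(23);
* the optimal bound on $F_L/F_2$, eq.(26);
* the coefficient in the $\ln^3(1/x)$ bound, eq.(33).

Section 2 collects the formulae and solves a toy case. Section 3 treats a realistic target, and section 4 compares the result with earlier bounds and models. Section 5 gives tests that involve measured structure functions. Section 6 deals with very small $x$, and section 7 concludes.

## 2 Basic formulae and a uniform toy target

Let $V(\boldsymbol\rho)\in SU(3)$ be the Wilson line at transverse position $\boldsymbol\rho$. Let $\langle\cdots\rangle$ be an average over target fields with a positive weight. The weight may depend on $x$ in any way, but not on the momentum fraction $z$ of the quark. The dipole amplitude and the DCS are
$$N(\boldsymbol\rho,\boldsymbol\rho')=1-\tfrac13{\rm Re}\,\langle{\rm tr}\,V(\boldsymbol\rho)V^\dagger(\boldsymbol\rho')\rangle,\qquad \hat\sigma(\mathbf b)=2\int d^2\rho\,N(\boldsymbol\rho,\boldsymbol\rho+\mathbf b). \tag{3}$$
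Regard $v=V/\sqrt3$ as a vector in the real Hilbert space with product $X\cdot Y={\rm Re}\langle{\rm tr}\,XY^\dagger\rangle$. With a prime marking the argument $\boldsymbol\rho'$,
$$|v|=1,\qquad N=1-v\cdot v'=\tfrac12|v-v'|^2 . \tag{4}$$
For a finite target we assume that $v$ minus its vacuum value is square integrable, with Fourier transform $\tilde v$. Then
$$\hat\sigma(\mathbf b)=\int d\Sigma(\mathbf k)\,(1-\cos\mathbf k\cdot\mathbf b),\qquad d\Sigma=2|\tilde v|^2\frac{d^2k}{(2\pi)^2}\ge0 . \tag{5}$$

Put $a=z(1-z)$ and $\epsilon^2=aQ^2+m_q^2$. For polarization $P=T,L$,
$$F_P=\frac{Q^2}{4\pi^2}\sum_qe_q^2\int_0^1dz\int d^2b\,|\psi_P|^2\,\hat\sigma(\mathbf b), \tag{6}$$
$$|\psi_L|^2=\frac{6}{\pi^2}Q^2a^2K_0^2(\epsilon b),\qquad|\psi_T|^2=\frac{3}{2\pi^2}\big[(1-2a)\epsilon^2K_1^2(\epsilon b)+m_q^2K_0^2(\epsilon b)\big],$$
and $F_2=F_T+F_L$.

A Feynman parameter $y$, with $c=y(1-y)$, gives
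$$\int d^2b\,K_0^2(\epsilon b)\,e^{i\mathbf k\cdot\mathbf b}=\pi\int_0^1\frac{dy}{\epsilon^2+ck^2}.$$
The $K_1^2$ term reduces to this integral through $\epsilon^2K_1^2=\frac12\nabla^2K_0^2-\epsilon^2K_0^2$. Writing $\iint$ for $\int_0^1dz\int_0^1dy$, we recover the usual impact factors [11] in the form
$$F_P=\frac{Q^2}{4\pi^3}\sum_qe_q^2\int d\Sigma\,f_P(k^2),\qquad f_P(k^2)=\iint\omega_P\,\frac{k^2}{k^2+M^2}, \tag{7}$$
$$M^2=\frac{\epsilon^2}{c},\quad p=\frac{aQ^2}{\epsilon^2},\quad\omega_L=6ap,\quad\omega_T=\frac{3(1-2a)(1-2c)}{4c}+\frac32(1-p). \tag{8}$$
The weights are positive, so $f_T$ and $f_L$ are increasing and concave in $k^2$.

As a toy case, take a uniform target of area $A$ and ignore its edge, so that $\hat\sigma=2AN(\mathbf b)$. By eq.(4), $1-N$ is a positive definite function equal to one at the origin. Bochner's theorem then gives eq.(5), with $d\Sigma/2A$ a probability distribution. Suppose the angular average of $N$ behaves as $Q_s^2b^2/4$ at small $b$. The mean of $k^2$ is then $Q_s^2$, and Jensen's inequality gives
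$$F_P\le\frac{Q^2}{4\pi^3}\sum_qe_q^2\;2A\,f_P(Q_s^2). \tag{9}$$
Equality holds for the plane wave field
$$V={\rm diag}\big(e^{ik\,\mathbf d_1\cdot\boldsymbol\rho},\,e^{ik\,\mathbf d_2\cdot\boldsymbol\rho},\,e^{ik\,\mathbf d_3\cdot\boldsymbol\rho}\big),\qquad k=Q_s, \tag{10}$$
where the $\mathbf d_j$ are three unit vectors with zero sum. This field reaches $N=3/2$, so the black disc condition $N\le1$ does not follow from unitarity.

Gribov's limit follows nevertheless. Take $m_q=0$ and $\tau=k^2/Q^2\to\infty$. The $y$-integral in $f_T$ is $\int dy\,(1-2c)\tau/(a+c\tau)=2\ln(\tau/a)-2+o(1)$, and $\int dz\,(1-2a)\ln a=-13/9$. Hence
$$f_L\to1,\qquad f_T=\ln\tau+\tfrac76+o(1). \tag{11}$$
For $Q_s\gg Q$ the right side of eq.(9) is therefore eq.(2), with $A=\pi r_N^2$ and the cutoff fixed at $\delta s=e^{13/6}Q_s^2$.

## 3 The unitarity limit for a realistic target

A proton differs from the toy target in two ways. Its gluon density depends on the resolution, so $N/b^2$ need not have a limit at $b=0$. The density also varies with $\boldsymbol\rho$, and at fixed impact parameter there is no positive distribution in $\mathbf k$ to which Jensen's inequality could be applied.

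To define a resolution, we average over dipole sizes with the probability density $\mathcal K_M(b)=M^2K_0(Mb)/2\pi$. Its Fourier transform is $M^2/(k^2+M^2)$. Set
$$n_M(\boldsymbol\rho)=\int d^2b\,\mathcal K_M(b)\,N(\boldsymbol\rho,\boldsymbol\rho+\mathbf b),\qquad\bar\sigma(M)=2\int d^2\rho\,n_M=\int d\Sigma\,\frac{k^2}{k^2+M^2}. \tag{12}$$
Nothing is lost by this averaging, since eq.(7) reads
$$F_P=\frac{Q^2}{4\pi^3}\sum_qe_q^2\iint\omega_P\,\bar\sigma(M). \tag{13}$$

We define the local gluon density at scale $\mu$ by
$$Q_s^2(\boldsymbol\rho;\mu)=\mu^2n_\mu(\boldsymbol\rho). \tag{14}$$
Dipoles with $b\gg1/\mu$ enter it with exponentially small weight. If $\nabla v$ is square integrable we may also take $\mu=\infty$, where $Q_s^2=|\nabla v|^2$.

When eq.(1) applies, $\int d^2\rho\,Q_s^2\simeq\frac{2\pi^2}{3}\alpha_sxg(x,\mu^2)$. The scales match because the geometric mean of $\mu^2b^2$ with weight $b^2\mathcal K_\mu$ is $4e^{2-2\gamma_E}=9.3$, close to $\lambda=10$. This identification serves only to interpret the results. No proof relies on it.

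**The bound.** Fix $0<\mu\le\infty$. Let $U(\boldsymbol\rho)\ge Q_s^2(\boldsymbol\rho;\mu)$ be integrable, with square integrable gradient. For every $M<\mu$, with $\beta=1-M^2/\mu^2$, we claim that
$$\bar\sigma(M)\le2\int d^2\rho\left[\frac{U}{M^2+\beta U}+\frac{\beta^2M^2|\nabla U|^2}{(M^2+\beta U)^4}\right]. \tag{15}$$
Define $f_{P,\mu}(U)=\iint_{M<\mu}\omega_P\,U/(M^2+\beta U)$, which equals $f_P(U)$ when $\mu=\infty$. Inserting eq.(15) into eq.(13) gives our main result:
$$\boxed{F_P\le\frac{Q^2}{4\pi^3}\sum_qe_q^2\left\{\iint_{M\ge\mu}\omega_P\,\bar\sigma(M)+2\int d^2\rho\Big[f_{P,\mu}(U)+\tfrac16f'''_{P,\mu}(U)\,|\nabla U|^2\Big]\right\}} \tag{16}$$
The first term is the exact contribution of scales above $\mu$. The second limits all lower scales, point by point in the transverse plane. The third accounts for the variation of the profile, and is finite for $m_q>0$. Only quantities at or above the scale $\mu$ are needed as input.

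**Proof of eq.(15).** For a field $w$ that differs from a constant by a square integrable function, put
$$E_M[w]=\int\frac{d^2k}{(2\pi)^2}\frac{k^2}{k^2+M^2}|\tilde w|^2=\frac12\int d^2\rho\,d^2\rho'\,\mathcal K_M(\boldsymbol\rho-\boldsymbol\rho')\,|w-w'|^2 . \tag{17}$$
Thus $\bar\sigma(M)=2E_M[v]$.

For positive $\beta,\beta'$, the Cauchy-Schwarz inequality gives
$$\frac{|X+Y|^2}{\beta+\beta'}\le\frac{|X|^2}{\beta}+\frac{|Y|^2}{\beta'}.$$
Choose $X=\tilde v-\tilde w$, $Y=\tilde w$ and $\beta'=M^2/\mu^2+M^2/k^2$, so that $\beta+\beta'=1+M^2/k^2$. Integrating over $\mathbf k$, we find for any $w$ with $v-w$ square integrable
$$E_M[v]\le\frac1\beta\int d^2\rho\,|v-w|^2+\frac{\mu^2}{M^2}E_\mu[w]. \tag{18}$$

Now take $w=\chi v$, with $\chi(\boldsymbol\rho)$ a real function. Unitarity enters here. Since $|v|=1$ and $N\ge0$, we have $|v-w|^2=(1-\chi)^2$ and
$$|\chi v-\chi'v'|^2=(\chi-\chi')^2+2\chi\chi'N\le(\chi-\chi')^2+(\chi^2+\chi'^2)N. \tag{19}$$
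It follows that $E_\mu[\chi v]\le E_\mu[\chi]+\int d^2\rho\,\chi^2n_\mu$. The first form of eq.(17) gives $\mu^2E_\mu[\chi]\le\int d^2\rho\,|\nabla\chi|^2$. Therefore
$$\bar\sigma(M)\le2\int d^2\rho\left[\frac{(1-\chi)^2}{\beta}+\frac{U\chi^2+|\nabla\chi|^2}{M^2}\right]. \tag{20}$$
For $\mu=\infty$, replace $\mu^2E_\mu[w]$ by $\int|\nabla w|^2$ and use $v\cdot\nabla v=0$ to reach the same inequality. The choice $\chi=M^2/(M^2+\beta U)$ turns eq.(20) into eq.(15), which completes the proof. The argument is a variational form of the operator Jensen inequality [12], applied to the isometry $\chi\mapsto\chi v$.

**Optimality.** The uniform field of eq.(10) has $Q_s^2=k^2\mu^2/(k^2+\mu^2)$ at scale $\mu$. Per unit area it gives equality in eq.(15) for every $M<\mu$.

Eq.(16) is also optimal for large targets of any shape. Take $\mu=\infty$, $m_q>0$ and the profile $U(\boldsymbol\rho/L)$, with $U$ continuous. The local term grows like $L^2$, while the gradient term does not depend on $L$. We now construct $SU(3)$ fields that attain the $L^2$ term for both polarizations.

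Choose finitely many disjoint squares $S$ in the plane of $\mathbf r=\boldsymbol\rho/L$, and put $k_S^2=\min_SU$. Fix a small $\eta>0$. Inside each square define the sawtooth functions
$$\Phi_i(\mathbf r)=k_S\min\{{\rm dist}(r_i,\eta\mathbb Z),\ {\rm dist}(\mathbf r,\partial S)\},\qquad i=1,2,$$
and put $\boldsymbol\Phi=0$ elsewhere. Let $V$ be diagonal, with entries $\exp[iL\,\mathbf d_j\cdot\boldsymbol\Phi(\boldsymbol\rho/L)]$. This field is Lipschitz continuous, and almost everywhere
$$|\nabla v|^2=\tfrac12\big(|\nabla\Phi_1|^2+|\nabla\Phi_2|^2\big)\le U .$$

Away from the folds, and from a margin of width $\eta$ in each square, the three entries are plane waves of wave number $k_S$. The integrand of eq.(6) is non-negative, so Fatou's lemma gives
$$\liminf_{L\to\infty}\frac{F_P}{L^2}\ge\frac{Q^2}{4\pi^3}\sum_qe_q^2\sum_S2\big(|S|-O(\eta)\big)f_P(k_S^2).$$
With suitable squares and small $\eta$, the last sum is arbitrarily close to $2\int d^2r\,f_P(U)$, as required.

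For the Gaussian profile $U=U_0e^{-\rho^2/2B}$, the integrals in eq.(15) are elementary. With $\Omega=\beta U_0/M^2$,
$$\bar\sigma(M)\le\frac{4\pi B}{\beta}\ln(1+\Omega)+\frac{4\pi}{3M^2}\left[\ln(1+\Omega)-\frac{\Omega}{(1+\Omega)^2}\right]. \tag{21}$$
A power growth of the gluon density at scale $\mu$ thus allows only a logarithmic growth of the cross section at lower scales, as long as the width of the profile stays fixed.

## 4 Comparison with other bounds and models

For a purely absorptive amplitude, the ceiling $8\pi B$ used in [1] expresses $\sigma_{el}\le\sigma_{tot}/2$. Eq.(4) implies more. Define the effective anomalous dimension and the slope by
$$\gamma=\frac{\partial\ln(M^2\bar\sigma)}{\partial\ln M^2},\qquad4\pi B=\frac{\big(\int d^2\rho\,n_M\big)^2}{\int d^2\rho\,n_M^2}.$$
For a Gaussian profile this is the usual $B$. In the regime of eq.(1), $\gamma$ is the logarithmic slope of $\alpha_sxg$.

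Differentiating eq.(12) and using Parseval's theorem gives
$$\gamma\,\bar\sigma=\int d\Sigma\Big(\frac{k^2}{k^2+M^2}\Big)^2=2\int d^2\rho\,|v-\mathcal K_M*v|^2\ \ge\ 2\int d^2\rho\,n_M^2 . \tag{22}$$
The inequality holds because $n_M=v\cdot(v-\mathcal K_M*v)$ and $|v|=1$. The last expression equals $\bar\sigma^2/8\pi B$, and the first equality shows that $0<\gamma<1$. Hence
$$\bar\sigma(M)\le8\pi B\,\gamma . \tag{23}$$
The field of eq.(10) gives equality, with $4\pi B=A$.

A DCS can therefore approach the old ceiling only after it has lost its $b^2$ behaviour completely. Ref. [1] quotes $\gamma\lesssim0.1$ at $x=10^{-3}$ for scales above 20 GeV$^2$, where eq.(23) is at least ten times stronger. The local condition $N\le1$ of [5,6] gives $\bar\sigma\le4\pi B$ for a Gaussian. Eq.(23) does not assume that condition, and improves on it whenever $\gamma<1/2$.

The model of Golec-Biernat and Wüsthoff [13], $N=1-e^{-Q_s^2b^2/4}$, is a uniform target in which $k^2$ is exponentially distributed. For massless quarks and small $\tau$,
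$$f_L=\tau-6\tau^2\iint\frac{c^2}{a+c\tau}=\tau-\tfrac25\tau^2\ln\frac1\tau+O(\tau^2).$$
By eq.(9), every uniform target with finite $Q_s$ has a negative correction to $F_L$ at least this large. The model has mean $k^4$ equal to $2Q_s^4$, so its twist-four logarithm, found in [14], is twice the minimum.

Our assumptions have limits. Eq.(5) is the positivity property studied in [8], where it is shown to fail if eq.(1) is continued to $b\to0$ with a running coupling. The ansatz of [1], which also shifts $x$ with $b$, is not exactly of the form of eq.(3). Higher order photon wavefunctions and finite energy corrections [15] lie outside eq.(6). Any evolution in $x$ that keeps the weight positive is covered.

## 5 Testing the bounds: relations between structure functions

### The size and slope of $F_L$

For massless quarks $\omega_L=6a$ is a probability density and $M^2=aQ^2/c$. Let $B_L$ be the slope of the profile $\iint\omega_Ln_M$, defined as in section 4. Differentiate eq.(13) with respect to $Q^2$ at fixed target ensemble. Then use eq.(22) and $\iint\omega_Ln_M^2\ge(\iint\omega_Ln_M)^2$. The result is
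$$F_L\le\frac{R_{ee}Q^2}{12\pi^3}\,8\pi B_L\;\frac{\partial\ln F_L}{\partial\ln Q^2}. \tag{24}$$
This is Gribov's limit multiplied by a measurable factor smaller than one. If $B_L\le B$ between $Q_1^2$ and $Q_2^2>Q_1^2$, it integrates to
$$\frac{3\pi^2}{2R_{ee}B}\Big(\frac1{Q_1^2}-\frac1{Q_2^2}\Big)\le\frac1{F_L(Q_1^2)}-\frac1{F_L(Q_2^2)}. \tag{25}$$

As an illustration we insert the leading twist values of $F_L$ from table 1 of [1], with $R_{ee}=2$ and $B=4.5$ GeV$^{-2}$. "Old" is $F_L(Q_1^2)$ divided by the right side of eq.(24) without its last factor. "New" is the left side of eq.(25) divided by the right side. Neither may exceed one. Virtualities are in GeV$^2$.

| $x$ | old, $Q_1^2=4$ | new, $4$ to $10$ | old, $Q_1^2=10$ | new, $10$ to $45$ |
|---|---|---|---|---|
| $10^{-3}$ | 0.07 | 0.29 | 0.03 | 0.29 |
| $10^{-4}$ | 0.16 | 0.40 | 0.08 | 0.31 |
| $10^{-5}$ | 0.32 | 0.68 | 0.18 | 0.50 |

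The leading twist values are two to nine times closer to the limit than the old criterion suggests. They do not violate it, so this test alone does not prove that corrections are required at HERA. At $x=10^{-2}$ the tabulated $F_L$ falls with $Q^2$, which eq.(6) with a fixed ensemble cannot reproduce at any density.

### The ratio $F_L/F_2$

We now prove that, for all $Q^2$ and all quark masses,
$$\frac{F_L}{F_T}\le R_*=\frac{6-4G}{14G-5}=0.29860\ldots,\qquad\frac{F_L}{F_2}\le\frac{6-4G}{1+10G}=0.22994\ldots \tag{26}$$
Here $G=0.915965\ldots$ is Catalan's constant. By eq.(7) it suffices to show that $f_L\le R_*f_T$ for every $\tau=k^2/Q^2$.

**Massless quarks.** In this case $f_P=\tau\iint A_P/(a+c\tau)$, with $A_L=6ac$ and $A_T=\frac34(1-2a)(1-2c)$. Both numerators are symmetric in $a$ and $c$. Folding the integral onto $a=rc$ with $0<r<1$ gives
$$f_P=4(1+\tau)\int_0^1\frac{dr\,J_P(r)}{1+r}\Big[1+\frac{(\tau-1)^2}{\tau}\frac{r}{(1+r)^2}\Big]^{-1},\qquad J_P=\int_0^{1/4}\frac{A_P\,dc}{\sqrt{(1-4c)(1-4rc)}}. \tag{27}$$

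We use Chebyshev's inequality twice: multiplying a measure by an increasing function raises the mean of any increasing function.

First, raising $r$ multiplies the measure in $J_P$ by an increasing function of $c$. Also $A_L=6rc^2$ increases with $r$ and $c$, while $A_T$ decreases with both. So $J_L/J_T$ increases with $r$.

Second, $f_L/f_T$ is a mean of $J_L/J_T$. The $\tau$-dependent factor under the integral in eq.(27) is constant for $\tau=1$ and decreases with $r$ otherwise. So $f_L/f_T$ is largest at $\tau=1$.

To evaluate the maximum, put $(|1-2z|,|1-2y|)=\sqrt t\,(\cos\phi,\sin\phi)$. Then $a+c=(2-t)/4$ and $c-a=\frac t4\cos2\phi$. For symmetric integrands $\iint=\int_0^{\pi/4}d\phi\int_0^{\sec^2\phi}dt$. Let $\Lambda=\ln(2\cos^2\phi/\cos2\phi)$. The standard integrals $\int_0^{\pi/4}\ln(2\cos\phi)\,d\phi=G/2$ and $\int_0^{\pi/4}\ln(2\cos2\phi)\,d\phi=0$ give
$$\iint\frac1{a+c}=4\int_0^{\pi/4}\Lambda\,d\phi=4G .$$
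Similarly,
$$4\iint\frac{(a-c)^2}{a+c}=\int_0^{\pi/4}\cos^22\phi\,\big[4\Lambda-\tfrac12\sec^4\phi-2\sec^2\phi\big]d\phi=2G-\frac53 .$$
Here the $\Lambda$ term gives $2G+1-\pi/2$, after an integration by parts using $\Lambda'\sin4\phi=8\sin^2\phi$. The other terms give $\pi/2-8/3$.

Since $\iint(a+c)=1/3$, it follows that $\iint ac/(a+c)=(3-2G)/16$. At $\tau=1$ we therefore have
$$f_L=\tfrac3{16}(6-4G),\qquad f_T=\tfrac3{16}(14G-5),$$
and their ratio is $R_*$.

**Massive quarks.** Put $\nu=m_q^2/Q^2$ and $D=a+\nu+c\tau$, so that $p=a/(a+\nu)$. We must show that
$$\Delta(\tau,\nu)=\frac4{3\tau}(R_*f_T-f_L)=\iint\frac{R_*[(1-2a)(1-2c)+2(1-p)c]-8apc}{D} \tag{28}$$
is non-negative. We shall find a $\tau'$ for which $\Delta(\tau,\nu)\ge\Delta(\tau',0)$.

Integrating the $y$-derivative of $(1-2y)c/(e+c\tau)$ gives, for any $e>0$,
$$\int_0^1dy\,\frac{1-4c}{(e+c\tau)^2}=\frac2e\int_0^1dy\,\frac{c}{e+c\tau}. \tag{29}$$
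Let $u=|1-2z|$ and $\Pi=(1-u)(4+u+u^2)/6$. Then $a=(1-u^2)/4$ and $1-2a=-d\Pi/du$. Split $1-2c=(1-4c)+2c$ in eq.(28), integrate the first piece by parts in $u$, and apply eq.(29) with $e=a+\nu$. This yields
$$\Delta=\tfrac23R_*I_1+4R_*I_2-I_3, \tag{30}$$
$$I_1=\int_0^1dy\,\frac{1-4c}{\frac14+\nu+c\tau},\qquad I_2=\iint\frac{(1-4a)c}{D},\qquad I_3=\iint\frac cD\big[\varphi_1-(1-p)\varphi_2\big],$$
where
$$h=\frac{u\Pi}{a}=\frac{2u(4+u+u^2)}{3(1+u)},$$
$$\varphi_1=2(1-u^2)-R_*(1+h-3u^2),\qquad\varphi_2=2(1-u^2)+R_*(2-h).$$

Since $2u^2\le h\le2$ and $2/7<R_*<2/3$, we have
$$\varphi_1\ge(2-3R_*)(1-u^2)\ge0,\qquad2\varphi_2-3\varphi_1=(7R_*-2)(1-u^2)+R_*(h-2u^2)\ge0 .$$
The bracket in $I_3$ is thus at most $\varphi_1[1-\frac32(1-p)]$, which is at most $\varphi_1p^{3/2}$.

With $\ell=1+4\nu$, define $\tau'$ by
$$1+\tau'=\ell^{3/2}(\ell+\tau). \tag{31}$$
Because $a\le1/4$, we have $1/p\ge\ell$. Convexity gives $a(p^{-5/2}-1)\ge\frac14(\ell^{5/2}-1)\ge c(\ell^{5/2}-1)$. Hence
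$$p^{-3/2}D=ap^{-5/2}+c\tau p^{-3/2}\ge a+c\tau',$$
and so $I_3(\tau,\nu)\le I_3(\tau',0)$.

It remains to show that $I_1$ and $I_2$ do not decrease as $\nu$ grows from zero along the curve of eq.(31), with $\tau'$ fixed. Put $t=\tau/\ell$ and $C=10+6t$. Along the curve $d\tau/d\nu=-C$, so $d(1/D)/d\nu=(Cc-1)/D^2$.

For $I_1$, add to the integrand the $y$-derivative of $(1-2y)^3c/(1+4ct)$, whose integral vanishes. This gives
$$\frac{\ell^2}{16}\frac{dI_1}{d\nu}=\int_0^1dy\,\frac{(1-4c)(Cc-1)}{(1+4ct)^2}=6t\int_0^1dy\,\frac{c(1-4c)^2}{(1+4ct)^2}\ge0 .$$

For $I_2$, eq.(29) applied to the $z$-integral gives
$$\frac{dI_2}{d\nu}=\iint\frac{2c}{\nu+c\tau}\;\frac{a(Cc-1)}{D}.$$
The first factor increases with $c$, so replacing it by its value at $c=1/C$ can only lower the integral. It is therefore enough that $C\iint ac/D\ge\iint a/D$. We have
$$D\le\frac{\ell(1+t)}4,\qquad\frac aD\le\frac1{\ell(1+4ct)}\le\frac1\ell\Big(1-\frac{4ct}{1+t}\Big),$$
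and consequently
$$C\iint\frac{ac}D\ge\frac{10+6t}{9\ell(1+t)}\ge\frac{1+t/3}{\ell(1+t)}\ge\iint\frac aD .$$
Thus $\Delta(\tau,\nu)\ge\Delta(\tau',0)\ge0$, which proves eq.(26).

The constant is optimal, since the field of eq.(10) with $k=Q$ attains it for massless quarks. The proof uses only $d\Sigma\ge0$, so it also allows a different DCS for each flavour.

The average $F_L/F_T=0.23\pm0.04$ reported by H1 [16] satisfies eq.(26). In earlier H1 data for $3.5\le Q^2\le20$ GeV$^2$, the central values of $F_L/F_2$ were close to the old bound of $0.27$ [17]. No ensemble of Wilson lines in eq.(6) can produce such a value.

## 6 The approach to the black regime

At very small $x$ the radius of interaction grows and peripheral collisions dominate. Suppose that for all $\mu\ge\mu_0$
$$Q_s^2(\boldsymbol\rho;\mu)\le\mu_0^2\Big(\frac{\mu^2}{\mu_0^2}\Big)^{\gamma_0}e^{\xi-\kappa\rho},\qquad0\le\gamma_0<1, \tag{32}$$
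with $\xi$ proportional to $\ln(1/x)$. A power growth with an exponential tail is the usual input of Froissart-type estimates [6,18]. It is an assumption about confinement, since perturbative evolution generates power tails [19].

Put $r_x=\xi/\kappa$. At fixed $Q^2$ and $m_q>0$, we claim that
$$F_T\le\frac{R_{ee}Q^2}{12\pi^3}\,2\pi r_x^2\;\frac{\xi}{3(1-\gamma_0)},\qquad F_L\le\frac{R_{ee}Q^2}{12\pi^3}\,2\pi r_x^2, \tag{33}$$
up to relative corrections $O(\ln\xi/\xi)$.

To prove this, apply eq.(15) separately for each $M$, with $\mu^2=\xi M^2$ and $U$ equal to the right side of eq.(32). This is allowed at large $\xi$ because $M\ge2m_q$. Then $\beta=1-1/\xi$ and $\beta U/M^2=e^{\zeta-\kappa\rho}$, where
$$\zeta=\xi+\gamma_0\ln\xi+\ln\beta-(1-\gamma_0)\ln(M^2/\mu_0^2).$$
In the gradient term use $|\nabla\chi|^2\le\kappa^2\chi(1-\chi)/4$. Integration over $\boldsymbol\rho$ gives
$$\bar\sigma(M)\le-\frac{4\pi}{\beta\kappa^2}{\rm Li}_2(-e^\zeta)+\frac{\pi}{M^2}\ln(1+e^\zeta). \tag{34}$$

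The right side decreases with $M$. At $M=2m_q$ it equals $2\pi r_x^2[1+O(\ln\xi/\xi)]$. Since $\iint\omega_L\le1$, the bound on $F_L$ follows.

For $F_T$, eq.(8) shows that the region $M<M_1$ carries weight $\ln(M_1^2/Q^2)+O(1)$. We may therefore replace $\iint\omega_T$ by $\int d\ln M^2$, with an error $O(\xi^2)$. That integral follows from $-{\rm Li}_3(-e^\zeta)=\zeta^3/6+O(\zeta)$, and gives eq.(33).

For $\gamma_0=0$ and $\mu_0>\kappa$, the coefficient in $F_T$ cannot be lowered. Take
$$V=e^{2ikH/\kappa},\qquad k(\boldsymbol\rho)=\mu_0e^{(\xi-\kappa\rho)/2},\qquad H={\rm diag}(1,1,-2)/\sqrt2 .$$
Then $|\nabla v|=k$, so $N\le\frac12b^2k^2(\boldsymbol\rho)e^{\kappa b}$. Eq.(32) therefore holds after a constant shift of $\xi$.

The phase of each diagonal entry has a radial derivative of modulus at least $k/\sqrt2$. One integration by parts in the radial direction gives $|\mathcal K_M*v|\le{\rm const}\cdot M/k(\boldsymbol\rho)$ for $M\ge\kappa$. Hence $n_M\ge1-{\rm const}\cdot M/k$, and for $\kappa^2\le M^2\le\mu_0^2e^\xi$,
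$$\bar\sigma(M)\ge\frac{2\pi}{\kappa^2}\Big(\xi-\ln\frac{M^2}{\mu_0^2}\Big)^2-O(\xi).$$
Integrating over $\ln M^2$ reproduces the leading term of eq.(33).

Combining eq.(32) with partial wave unitarity alone, $N\le2$, would give twice the bounds in eq.(33). The black disc normalization comes from eq.(19). The factor $1/3$ arises because the absorbing disc shrinks as the dipole gets smaller.

## 7 Conclusions

Within the eikonal dipole picture, the generalized Gribov limit of [1] can be replaced by a proved inequality, eq.(16). Its only input is the scattering of small dipoles. It fixes the mass cutoff and controls the peripheral contribution, and it is optimal for large targets.

The Wilson line form of the amplitude also lowers the ceiling on the size-averaged DCS from $8\pi B$ to $8\pi B\gamma$. It lowers the bound on $F_L/F_2$ from $0.27139$ to the optimal value $0.22994\ldots$. Given an exponential tail, it fixes the coefficient of the $\ln^3(1/x)$ bound.

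Eqs.(25) and (26) can be tested without fitting a DCS. We have not shown that these inequalities survive higher order corrections to the photon wavefunction.
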